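# The Boden–Hu problem for every genus and any number of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann proved that, for one parabolic point on a curve of genus at least two and parabolic degree zero, the Boden–Hu conjecture on small resolutions holds precisely up to rank eight. We solve the problem for full flags in every genus, in every degree and for any number of points, and we allow arbitrary resolutions. We show that one variation of the weights minimises all fibre dimensions among all resolutions. So when the conjecture fails, there is no small resolution of any kind. We also compute the decomposition theorem for the Boden–Hu maps, which gives the intersection Betti numbers in every rank.

## 1. Introduction

Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field, with marked points $P_1,\dots,P_n$, $n\ge1$. Fix a rank $N$ and a degree $d$. For weights
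$$0<\alpha_{p,1}<\dots<\alpha_{p,N}<1\qquad(1\le p\le n),$$
let $M^\alpha$ be the moduli space of $\alpha$-semistable parabolic bundles with full flags at the marked points [MS, Yo]. Call $\alpha$ *admissible* if an $\alpha$-stable bundle exists. This is automatic for $g\ge1$ (Lemma 2.1). For $g=0$ and $N\ge2$ it forces $n\ge3$.

A *resolution* is a proper birational morphism from a smooth variety. It is *small* (resp. *semismall*) if, for all $j\ge1$, the locus where the fibres have dimension $\ge j$ has codimension $>2j$ (resp. $\ge2j$).

For generic $\beta$ near $\alpha$ there is a natural map $\phi_\beta:M^\beta\to M^\alpha$, which is a resolution if $\alpha$ is admissible. Boden and Hu [BH] conjectured that $\beta$ can be chosen so that $\phi_\beta$ is small. Over $\mathbb C$ this would identify $IH^*(M^\alpha)$ with $H^*(M^\beta)$, whose Betti numbers were computed by Holla [Hl].

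### Previous results

The best result I know is Hoffmann's [Hf]. He assumes $g\ge2$, $n=1$ and parabolic degree zero. He determines the pairs $(N,d)$ for which the conjecture holds; it holds for all $d$ exactly when $N\le8$. His counterexamples concern only the maps $\phi_\beta$.

When the relevant Euler form is symmetric, small resolutions of quiver moduli were constructed in [Re, ST], and there are general formulas for intersection cohomology [MR, BDIKP]. For parabolic bundles this symmetry usually fails. Without it, Kirwan's blow-up algorithm [Ki] is available in principle. Totaro [To, Prop. 8.3] showed that projective small resolutions of complex varieties are relative minimal models.

### New results

Define $N_1(n)$ and $N_2(n)$ by the following table.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | $\ge11$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $N_1(n)$ | 8 | 5 | 4 | 3 | 4 | 2 | 3 | 2 | 2 | 2 | 2 |
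| $N_2(n)$ | 8 | 5 | 5 | 3 | 4 | 3 | 3 | 3 | 2 | 3 | 2 |

**Theorem A.** *Fix the marked curve, $N$ and $d$, with $n\ge3$ if $g=0$. The following are equivalent.*

1. *Near every admissible $\alpha$ there is a generic $\beta$ with $\phi_\beta$ small.*
2. *For every admissible $\alpha$, the variety $M^\alpha$ has a small resolution.*
3. *$N\le N_1(n)$.*

*The same holds with "semismall" and $N_2(n)$. If $d$ is not prescribed, the counterexamples can be taken of parabolic degree zero.*

The answer is not monotone in $n$. In rank three, for instance, the conjecture fails for six points and holds for seven.

The other two theorems need some notation. A *class* $m$ consists of a rank $r\ge1$, a degree $d_m$, and $r$-element subsets $B_p\subset\{1,\dots,N\}$ for $1\le p\le n$. These are the discrete invariants of a subquotient, with $B_p$ recording the weights it inherits at $P_p$. Two classes are *disjoint* if their sets $B_p$ are disjoint for every $p$; they can then be added. The class of the whole bundle is $\mathbf 1$. Put
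$$\mu_\alpha(m)=\frac1r\Big(d_m+\sum_p\sum_{a\in B_p}\alpha_{p,a}\Big),\qquad \theta_\alpha(m)=r\big(\mu_\alpha(m)-\mu_\alpha(\mathbf 1)\big).$$
Let $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ be the parabolic Euler form, and put
$$\Delta(m,m')=\chi(m,m')-\chi(m',m),\qquad \kappa(m)=\Delta(m,\mathbf 1).$$

Weights $\beta$ are *generic* if $\theta_\beta(m)\ne0$ whenever $r<N$. They are *near* $\alpha$ if $\theta_\alpha(m)<0$ implies $\theta_\beta(m)<0$. We call a generic $\beta$ near $\alpha$ *canonical* if
$$\theta_\alpha(m)=0\text{ and }\kappa(m)>0\quad\Longrightarrow\quad\theta_\beta(m)>0 .$$
Canonical weights always exist (Lemma 2.2).

A *partition* is a set $\xi=\{m_i\}_{i\in I}$ of classes with sum $\mathbf 1$ and $\theta_\alpha(m_i)=0$, each containing an $\alpha$-stable bundle. We write
$$L=|I|,\qquad\Delta_{ij}=\Delta(m_i,m_j),\qquad m_S=\sum_{i\in S}m_i\quad(S\subset I).$$
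The stratum $\Sigma_\xi\subset M^\alpha$ consists of the points whose Jordan–Hölder factors have the classes $m_i$.

For a total order $\sigma$ on $I$ put
$$D(\sigma)=\sum_{i<_\sigma j}\Delta_{ij},\qquad \delta(\sigma)=\min\{D(\sigma'):\sigma'\text{ a cyclic rotation of }\sigma\}.$$
Call $\sigma$ *$\beta$-stable* if $\theta_\beta(m_S)<0$ for all its nonempty proper initial segments $S$.

**Theorem B.** *Let $\alpha$ be admissible, $\beta$ canonical, and $x\in\Sigma_\xi$.*

1. *Every resolution $f$ of an open neighbourhood of $x$ satisfies $\dim f^{-1}(x)\ge\dim\phi_\beta^{-1}(x)$.*
2. *If $g\ge1$, then $2\dim\phi_\beta^{-1}(x)-\operatorname{codim}\Sigma_\xi=\max_\sigma\delta(\sigma)-L+1$.*

Thus $M^\alpha$ has a small or semismall resolution if and only if $\phi_\beta$ is one. In particular, Hoffmann's counterexamples have no semismall resolution at all, projective or not. For $n=1$ and parabolic degree zero, part 2 gives his numerical criterion [Hf, Thm. 4.3]. So his complete list of pairs remains valid for arbitrary resolutions, and also in genus one.

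For the last theorem, let $R=\mathbb Q[x_i-x_j: i,j\in I]$ and
$$f_\sigma=\prod_{i<_\sigma j}(x_j-x_i)^{\max(0,\Delta_{ji})}.$$
Define a quotient of two ideals of $R$:
$$V_\xi=(f_\sigma:\text{all }\sigma)\,\big/\,(f_\sigma:\sigma\text{ not }\beta\text{-stable}).$$
Grade it so that $f_\sigma$ has degree $L-1-D(\sigma)$ and multiplication by $x_i-x_j$ has degree $2$. This module does not depend on the genus.

**Theorem C.** *Over $\mathbb C$, for any $\alpha$ and any generic $\beta$ near $\alpha$,*
$$R\phi_{\beta*}\mathbb Q[\dim M^\beta]\cong\bigoplus_\xi\bigoplus_j V_\xi^j\otimes IC(\overline{\Sigma}_\xi)[-j].$$
*Consequently, with $IP(M)=\sum_j\dim IH^j(M)\,y^{j-\dim M}$,*
$$IP(M^\beta)=\sum_\xi\Big(\sum_j\dim V^j_\xi\,y^j\Big)\prod_{i\in I}IP\big(M^\alpha(m_i)\big).$$

Here $M^\alpha(m_i)$ is the moduli space for the class $m_i$, again a moduli space with full flags. The term $\xi=\{\mathbf 1\}$ is $IP(M^\alpha)$ if $\alpha$ is admissible, and is absent otherwise. All other terms involve smaller ranks, and the left side is given by [Hl]. So the formula computes $IP(M^\alpha)$ for every admissible $\alpha$, by induction on $N$.

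As in [Hf], only full flags are treated. Theorems A and B hold in every characteristic.

## 2. Preliminaries

The degree formula for parabolic homomorphisms [Hf, (1)], applied at each point, and Riemann–Roch give
$$\chi(m,m')=rr'\big(1-g+\mu_\alpha(m')-\mu_\alpha(m)\big)-\sum_p\sum_{a\in B_p,\,b\in B'_p}\{\alpha_{p,b}-\alpha_{p,a}\},\tag{1}$$
where $\{t\}$ is the fractional part.

Put $s(t)=1-2\{t\}$. This is an odd function on $(\mathbb R/\mathbb Z)\setminus\{0\}$. For disjoint classes of equal slope, (1) gives $\chi(m,m')+\chi(m',m)=(2-2g-n)rr'$, and hence
$$\Delta(m,m')=\sum_p\sum_{a\in B_p,\,b\in B'_p}s(\alpha_{p,b}-\alpha_{p,a}),\qquad \Delta(m,m')\equiv nrr'\pmod2 .\tag{2}$$

**Lemma 2.1.** *If $g\ge1$, every class $m$ contains an $\alpha$-stable bundle.*

*Proof.* The stack of quasiparabolic bundles of class $m$ is smooth and irreducible of dimension $-\chi(m,m)$. The stack of such bundles together with a subbundle of class $m'$, with quotient of class $m''$, has dimension
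$$-\chi(m',m')-\chi(m'',m'')-\chi(m'',m')=-\chi(m,m)+\chi(m',m'').$$
If $\mu_\alpha(m')\ge\mu_\alpha(m'')$, then $\chi(m',m'')<0$ by (1). The forgetful map is representable, so it is not dominant. Only finitely many such $m'$ occur over an open substack of finite type. Hence a general bundle is stable. ∎

The next construction is Hoffmann's when $n=1$.

**Lemma 2.2.** *Canonical weights exist, and can be chosen with the same sum as $\alpha$ at each point.*

*Proof.* Put $v_{p,a}=\sum_{b\ne a}s(\alpha_{p,b}-\alpha_{p,a})$, so that $\sum_av_{p,a}=0$. If $\theta_\alpha(m)=0$, then (1) gives $\kappa(m)=\sum_p\sum_{a\in B_p}v_{p,a}$. Hence $\theta_{\alpha+\varepsilon v}(m)=\varepsilon\kappa(m)$.

There are finitely many walls $\theta(m)=0$ with $r<N$, and none contains all weights with the given sums. So we may take $\varepsilon>0$ small and $\beta$ generic and sufficiently close to $\alpha+\varepsilon v$. ∎

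The direct sum map $\prod_iM^\alpha(m_i)\to M^\alpha$ is proper with finite fibres. The preimage of $\Sigma_\xi$ is the product of the stable loci, and it maps bijectively onto $\Sigma_\xi$. So $\Sigma_\xi$ is irreducible of dimension $\sum_i(1-\chi(m_i,m_i))$. Over $\mathbb C$ the map is finite and birational onto $\overline\Sigma_\xi$, whence
$$IH^*(\overline\Sigma_\xi)\cong\bigotimes_iIH^*(M^\alpha(m_i)).\tag{3}$$

## 3. The local model

Fix a generic $\beta$ near $\alpha$. Let $x\in\Sigma_\xi$ be represented by $E=\bigoplus_iE_i$ with $E_i$ stable of class $m_i$. The $E_i$ have disjoint classes, so they are pairwise nonisomorphic and $T=\operatorname{Aut}E=\mathbb G_m^I$. Put
$$W_0=\bigoplus_i\operatorname{Ext}^1(E_i,E_i),\qquad W=\bigoplus_{i\ne j}W_{ij},\qquad W_{ij}=\operatorname{Ext}^1(E_i,E_j).$$
The torus acts on $W_{ij}$ by $t_jt_i^{-1}$. The dimensions $a_{ij}=\dim W_{ij}=-\chi(m_i,m_j)$ satisfy
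$$\Delta_{ij}=a_{ji}-a_{ij}.$$
By (1), all $a_{ij}$ are positive if $g\ge1$.

Write $\theta(S)=\theta_\beta(m_S)$ and $\kappa(S)=\kappa(m_S)$, both zero for $S=\emptyset$. A set $S\subset I$ is *closed for* $w\in W$ if $w_{ij}=0$ for all $i\in S$, $j\notin S$. Call $w$ *stable* if $\theta(S)<0$ for every nonempty proper closed set $S$.

The torus $\overline T=T/\mathbb G_m$ acts freely on the stable locus $W^{st}$. By [Kg], the quotient $Y=W^{st}/\overline T$ is smooth, and there is a projective morphism $\pi:Y\to Z=W/\!/T$.

**Proposition 3.1.** *Étale locally at $x$, the map $\phi_\beta$ is $\mathrm{id}\times\pi:W_0\times Y\to W_0\times Z$ near the origin, and $\Sigma_\xi$ corresponds to $W_0\times\{0\}$. If some $w\in W$ has no nonempty proper closed set, then $\alpha$ is admissible.*

This is the usual Ext-quiver description (compare [Re, §3]). We include a proof.

*Proof.* The stack $\mathfrak M$ of $\alpha$-semistable bundles is the quotient of a smooth variety by a general linear group, with good quotient $M^\alpha$. The orbit of $E$ is closed and its stabiliser scheme is the torus $T$. Luna's slice theorem therefore applies in every characteristic ([BR]; see also [AHR, Thm. 1.2]). It gives a smooth affine $T$-variety $U$ with a fixed point $o$, and maps
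$$[U/T]\to\mathfrak M,\qquad U\to\operatorname{Ext}^1(E,E)=W_0\times W .$$
They send $o$ to $E$ and to $0$, and they are the base changes of étale maps from $U/\!/T$ to $M^\alpha$ and to $W_0\times Z$.

There are finitely many fixed loci $U^\lambda$ of cocharacters $\lambda$ of $T$, and they are smooth. Remove from $U/\!/T$ the images of their components that miss $o$. We may then assume that every $U^\lambda$ is connected.

Let $z\in U$ correspond to a bundle $E_z$ and map to $w\in W$. We claim that the classes of subbundles of $E_z$ of $\alpha$-slope $\mu_\alpha(\mathbf 1)$ are exactly the $m_S$ with $S$ closed for $w$.

By the Rees construction, such a subbundle $E'$ gives a map $[\mathbb A^1/\mathbb G_m]\to\mathfrak M$. It degenerates $E_z$ to $E'\oplus E_z/E'$, with weights $1$ and $0$. This map is constant over $M^\alpha$, so it lifts to $[U/T]$. The lift is a cocharacter $\lambda$ for which $\lim_{t\to0}\lambda(t)z$ exists. Since $U^\lambda$ is connected, the $\lambda$-weight summands of the limit bundle have the same classes as those of $E$. Hence $\lambda$ is the indicator cocharacter $\lambda_S$ of a subset $S$, and $E'$ has class $m_S$.

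Conversely, a limit under $\lambda_S$ gives a subbundle of class $m_S$. The fibres of $U\to U/\!/T$ map isomorphically to fibres of $W\to Z$. So this limit exists if and only if $\lim\lambda_S(t)w$ exists, that is, if and only if $S$ is closed for $w$. This proves the claim.

Since $\beta$ is near $\alpha$, only these subbundles can $\beta$-destabilise $E_z$. So $E_z$ is $\beta$-stable exactly when $w$ is stable, and taking quotients identifies the two maps. A closed orbit in $U$ lies over $\Sigma_\xi$ exactly when its stabiliser is $T$, which identifies the stratum. The last assertion follows from the claim applied to a general $z$. ∎

We now estimate the fibre $F=\phi_\beta^{-1}(x)=\pi^{-1}(0)$, extending [Hf, §§3–4]. A vector $w$ maps to $0\in Z$ exactly when the directed graph of its nonzero components $w_{ij}$ has no oriented cycle. Hence
$$F=\bigcup_\sigma F_\sigma,\qquad F_\sigma=(W_\sigma\cap W^{st})/\overline T,\qquad W_\sigma=\bigoplus_{i<_\sigma j}W_{ji},$$
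and
$$2\dim W_\sigma=\dim W+D(\sigma).\tag{4}$$

Let $L\ge2$. Call an order, written $1<\dots<L$, *linked* if $a_{i+1,i}>0$ for all $i\in\mathbb Z/L$. This holds if $g\ge1$, and also if all $\Delta_{i,i+1}>0$. If a linked order exists, then $\alpha$ is admissible by Proposition 3.1.

**Lemma 3.2.** *Let $\alpha$ be admissible, $\beta$ canonical and $L\ge2$. For every linked order $\tau$,*
$$2\dim F-\operatorname{codim}\Sigma_\xi\ge\delta(\tau)-L+1 .$$
*Whether or not a linked order exists,*
$$2\dim F-\operatorname{codim}\Sigma_\xi\le\max_\sigma\delta(\sigma)-L+1 .$$

*Proof.* Since $\dim M^\alpha=1-\chi(\mathbf 1,\mathbf 1)$, we have $\operatorname{codim}\Sigma_\xi=\dim W-L+1$. If $F_\sigma\neq\emptyset$, then (4) gives
$$2\dim F_\sigma-\operatorname{codim}\Sigma_\xi=D(\sigma)-L+1 .$$
Every initial segment $S$ of $\sigma$ is closed for all $w\in W_\sigma$. So $\theta(S)\le0$, and $\kappa(S)\le0$ because $\beta$ is canonical. Rotating $S$ to the end changes $D$ by $-2\kappa(S)\ge0$. Thus $D(\sigma)=\delta(\sigma)$, which gives the upper bound.

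Now rotate $\tau$ so that it starts just after the maximum of the partial sums of $\theta$. The resulting order $\sigma$ is $\beta$-stable. As it is linked, the closed sets of a general $w\in W_\sigma$ are just its initial segments. So $F_\sigma\ne\emptyset$, which gives the lower bound. ∎

## 4. Proof of Theorem B

Part 2 follows from Lemma 3.2, the case $L=1$ being trivial. Part 1 follows from the next two lemmas.

**Lemma 4.1.** *If $\beta$ is canonical, then $K_{M^\beta}$ is $\phi_\beta$-nef.*

*Proof.* By Proposition 3.1 it suffices to show that $K_Y\cdot C\ge0$ for every map from a smooth projective curve $C$ to $Y$.

Choose a splitting of $T\to\overline T$. The characters $t_i$ then define line bundles $\mathcal L_i$ on $Y$, and $w_{ij}$ is a section of $W_{ij}\otimes\mathcal L_j\otimes\mathcal L_i^{-1}$. The tangent bundle of $Y$ is the quotient of the sum of these bundles by a trivial bundle. Put $\ell_i=\deg\mathcal L_i|_C$ and $S_h=\{i:\ell_i\ge h\}$. Using $\kappa(I)=0$, we get
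$$K_Y\cdot C=\sum_{i\ne j}a_{ij}(\ell_i-\ell_j)=-\sum_i\kappa(m_i)\ell_i=-\sum_{h\in\mathbb Z}\kappa(S_h).$$
If $i\in S_h$ and $j\notin S_h$, then $\ell_j-\ell_i<0$, so $w_{ij}$ vanishes on $C$. Thus $S_h$ is closed for a stable vector. Therefore $\theta(S_h)\le0$, and so $\kappa(S_h)\le0$. ∎

The second lemma uses the standard comparison of discrepancies with a minimal model (compare [Wa]).

**Lemma 4.2.** *Let $f_1:Y_1\to M$ and $f_2:Y_2\to M$ be resolutions of a variety, with $K_{Y_1}$ nef over $M$. Then $\dim f_1^{-1}(x)\le\dim f_2^{-1}(x)$ for every closed point $x$.*

*Proof.* Let $G$ be a component of $f_1^{-1}(x)$, of codimension $c$ in $Y_1$. We may assume $c\ge1$. Blowing up $G$ produces a prime divisor $\Gamma$ dominating $G$, with discrepancy $c-1$.

Choose a normal variety $\widetilde Y$ on which $\Gamma$ appears, with proper birational maps $q_i:\widetilde Y\to Y_i$ over $M$. Write
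$$K_{\widetilde Y}=q_i^*K_{Y_i}+A_i,$$
where $A_i$ is effective and $q_i$-exceptional.

The Cartier divisor $A_1-A_2=q_2^*K_{Y_2}-q_1^*K_{Y_1}$ has nonpositive degree on every curve contracted by $q_2$, and its pushforward under $q_2$ is effective. The negativity lemma [KM, Lemma 3.39], valid in every characteristic, says that such a divisor is effective. So $\operatorname{ord}_\Gamma A_2\le c-1$.

Let $c'$ be the codimension of $q_2(\Gamma)$. Near a general point of $q_2(\Gamma)$, choose coordinates on $Y_2$ whose first $c'$ members $y_1,\dots,y_{c'}$ cut it out. The pullback of $dy_1\wedge\dots\wedge dy_{c'}$ vanishes to order at least $c'-1$ along $\Gamma$. So $\operatorname{ord}_\Gamma A_2\ge c'-1$, and hence $c'\le c$. Since $q_2(\Gamma)\subset f_2^{-1}(x)$, the lemma follows. ∎

## 5. Proof of Theorem A

Theorem B(1) shows that conditions 1 and 2 are equivalent. Together with Lemma 3.2 it gives two tests, valid in every genus.

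* **Existence.** If $\alpha$ is admissible and $\delta\le L-2$ (resp. $\delta\le L-1$) for all ordered partitions with $L\ge2$, then $\phi_\beta$ is small (resp. semismall) for canonical $\beta$.
* **Obstruction.** If a linked ordered partition has $\delta\ge L-1$ (resp. $\delta\ge L$), then $\alpha$ is admissible and $M^\alpha$ has no small (resp. semismall) resolution.

### 5.1. An averaging inequality

Number an ordered partition $1,\dots,L$, and let $r_i$ be the rank of $m_i$. For $l\in\mathbb Z/L$, let $D_l$ be the value of $D$ on the rotation $(l+1,\dots,L,1,\dots,l)$. Put
$$C_{ijk}=r_k\Delta_{ij}+r_i\Delta_{jk}+r_j\Delta_{ki}.$$
For distinct $t_1,t_2,t_3\in\mathbb R/\mathbb Z$ we have $s(t_2-t_1)+s(t_3-t_2)+s(t_1-t_3)=\pm1$. So (2) gives $C_{ijk}\le nr_ir_jr_k$, as in [Hf, Lemma 6.1]. Moreover,
$$\sum_{l\in\mathbb Z/L}\frac{r_l+r_{l+1}}2D_l=\sum_{i<j<k}C_{ijk},\tag{5}$$
because for $i<j$ the coefficient of $\Delta_{ij}$ on each side is $N-r_i-r_j-2\sum_{i<k<j}r_k$. From (5) and (2) we obtain
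$$\delta\le\frac nN\sum_{i<j<k}r_ir_jr_k,\qquad \delta\equiv D_l\equiv n\sum_{i<j}r_ir_j\pmod2.\tag{6}$$

We also use the following observation.

$(*)$ If there is an index $i_0$ with $\Delta_{ij}=0$ for all $i,j\neq i_0$, then $\delta\le0$.

Indeed, the rotations with $i_0$ first and with $i_0$ last have opposite values of $D$.

### 5.2. Existence

If $L=2$, then $\delta\le0$ by (6). This settles $N\le2$. Assume from now on that $L\ge3$.

**The case $n=1$, $N\le8$.** Subtract $\mu_\alpha(\mathbf 1)$ from all weights and view them in $\mathbb R/\mathbb Z$. The weights of each part then sum to zero. So at most one part has rank one, and the set of weights of a part of rank $\le2$ is invariant under $t\mapsto-t$. As $s$ is odd, $\Delta$ vanishes between two such parts.

By $(*)$ we may assume that two parts have rank $\ge3$. Up to order, the ranks are then $(3,3,1)$, $(3,4,1)$ or $(3,3,2)$. By (6), $\delta$ is at most $9/7$, $12/8$ or $18/8$ respectively, and it is odd in the last case. So $\delta\le1=L-2$.

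**The case $n=2$, $N\le5$.** For two parts of rank one, the differences of their weights at $P_1$ and at $P_2$ are opposite modulo $1$. So $\Delta$ vanishes between them. By $(*)$ only the ranks $(2,2,1)$ remain. There $\delta\le8/5$, so $\delta\le L-2$.

**The case $N=3$.** Here $\delta\le n/3$ and $\delta\equiv n\pmod 2$. So $\delta\le1=L-2$ for $n\le5$ and for $n=7$. Likewise $\delta\le2=L-1$ for $n=6,8,10$.

**The case $N=4$, $n\in\{3,5\}$.** For ranks $(2,1,1)$, $\delta$ is odd and at most $5/2$, so $\delta\le1=L-2$.

For ranks $(1,1,1,1)$, $\delta$ is even and at most $n$. So $\delta\le2=L-2$, unless $n=5$ and $\delta=4$. Suppose this happens. All $\Delta_{ij}$ with $i\ne j$ are odd, so
$$D_{l-1}-D_l=2\kappa(m_l)\equiv2\pmod4 .$$
By (5), $\sum_lD_l\le20$. Hence the $D_l$ are alternately $4$ and $6$, and $C_{ijk}=5$ for all $i<j<k$. In particular $\kappa(m_1)=\kappa(m_3)$. Then
$$4\Delta_{13}=\kappa(m_1)-\kappa(m_3)+C_{134}-C_{123}=0,$$
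which contradicts the oddness of $\Delta_{13}$.

**The case $N=5$, $n=3$.** Here we need $\delta\le L-1$. If $L=3$, then $\delta\le12/5$. If $L=4$, then $\delta$ is odd and at most $21/5$. If $L=5$, then (2) shows that $\Delta_{ij}$ is odd with $|\Delta_{ij}|<3$, so $\Delta_{ij}=\pm1$. Therefore
$$5\delta\le\sum_lD_l=\sum_{i<j}\big(5-2(j-i)\big)\Delta_{ij}\le12+3+2+3=20 .$$

These cases cover all positive assertions of the table.

### 5.3. Counterexamples

Choose ranks $r_1,\dots,r_L$ with sum $N$, and points $t_{p,i}\in\mathbb R/\mathbb Z$, distinct for each fixed $p$, such that $r_i\sum_pt_{p,i}=0$ for every $i$. For small $\varepsilon>0$, give the $i$-th part the following weights at $P_p$:
$$t_{p,i}+\varepsilon\Big(a-\frac{r_i+1}2\Big)\bmod1,\qquad a=1,\dots,r_i .$$

We can avoid the weight $0$. For $n\ge2$, add constants $c_p$ with sum zero to the $t_{p,i}$, so that none of them is $0$. For $n=1$, in the example below, perturb the weights of the third part while keeping their sum.

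The weights of each part have integral sum, so there is a unique degree giving that part slope zero. This defines $\alpha$, $d$ and the classes $m_i$. By (2),
$$\Delta_{ij}=r_ir_j\sum_ps(t_{p,j}-t_{p,i}).$$

We use the following data.

| $n$ | $N$ | ranks | $t_{1,i},\dots,t_{n,i}$ | $\Delta_{12},\Delta_{23},\dots,\Delta_{L1}$ | $\delta$ |
|---|---|---|---|---|---|
| 1 | $\ge9$ | $3,3,N-6$ | $i/3$ | $3,\,N-6,\,N-6$ | 3 |
| 2 | $\ge6$ | $2,1,2,N-5$ | all $i/4$ | $2,\,2,\,2N-10,\,2N-10$ | 4 |
| 3 | $\ge6$ | $2,2,N-4$ | all $i/3$ | $4,\,2N-8,\,2N-8$ | 4 |
| 3 | 5 | $1,1,1,1,1$ | $i/5,\,i/5,\,3i/5$ | all $1$ | 4 |
| 4 | $\ge4$ | $1,1,1,N-3$ | all $i/4$ | $2,\,2,\,2N-6,\,2N-6$ | 4 |
| 5 | 5 | $1,1,1,1,1$ | all $i/5$ | all $3$ | 10 |
| 7 | 4 | $1,1,1,1$ | $i/4$ four times, then $i/5,\,i/5,\,3i/5$ | all $3$ | 4 |
| 6, 9, 12 | 3 | $1,1,1$ | all $i/3$ | all $n/3$ | $n/3$ |

The last column is checked as follows.

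* If $L=3$, then $\delta$ is the sum of the listed values of $\Delta$ minus twice the largest. The same holds in the rows $n=2,4$, where $\Delta_{13}=\Delta_{24}=0$.
* In both rows with $L=5$ we have $\Delta_{i,i+2}=1$ for all $i\in\mathbb Z/5$. So every $D_l$ equals $3\Delta_{12}+1$.
* In the row $n=7$ we have $\Delta_{13}=\Delta_{24}=1$, and the $D_l$ are $8,6,4,6$.

All these orders are linked, since all $\Delta_{i,i+1}>0$. They have $\delta\ge L$, except for $(n,N)=(3,5)$ and $(6,3)$, where $\delta=L-1$.

Adding two points with $t_{n+1,i}=t_{1,i}$ and $t_{n+2,i}=-t_{1,i}$ changes neither $\Delta_{ij}$ nor $\sum_pt_{p,i}$. So each example for $n$ gives one for $n+2$. In this way we obtain $\delta\ge L$ whenever $N>N_2(n)$, and $\delta\ge L-1$ whenever $N>N_1(n)$. For $n\ge3$ the first two rows are not needed.

It remains to check that each $m_i$ contains a stable bundle. For $g\ge1$ this is Lemma 2.1.

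Let $g=0$ and $n\ge3$, and represent the $t_{p,i}$ in $(0,1)$. In the rows being used, $c=\sum_pt_{p,i}$ is an integer. Put $r=r_i$ and take $\mathcal O(-c)^{\oplus r}$ with general flags. For small $\varepsilon$, only subbundles of the form $\mathcal O(-c)\otimes H$ can destabilise it, where $H$ is a subspace of dimension $0<h<r$.

Suppose $H$ inherits at $P_p$ the weights indexed by $A_p\subset\{1,\dots,r\}$. Then $H$ lies in a Schubert cell of codimension
$$\gamma_p=\sum_{a\in A_p}a-\frac{h(h+1)}2 .$$
General translates of Schubert cells meet in the expected dimension or not at all [Kl]. So $\sum_p\gamma_p\le h(r-h)$, and the parabolic degree of the subbundle is
$$\varepsilon\sum_p\Big(\gamma_p-\frac{h(r-h)}2\Big)\le\varepsilon h(r-h)\Big(1-\frac n2\Big)<0 .$$
Hence the bundle is stable. The obstruction test now gives all the counterexamples in parabolic degree zero.

Finally, rotate the weights at $P_1$ around $\mathbb R/\mathbb Z$, making an elementary modification whenever a weight crosses $0$. This is the shifting operation of [BY]. It changes all slopes by the same constant, so it preserves stability and the moduli space. The degree changes by one at each crossing, so every $d$ occurs. This proves Theorem A. ∎

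## 6. Proof of Theorem C

We work over $\mathbb C$ with rational coefficients, in the notation of Section 3. Identify $R$ with the $\overline T$-equivariant cohomology of a point, so that $x_j-x_i$ is the weight of $W_{ij}$.

For disjoint $A,B\subset I$, a subset $S\subset I$, and an order $\sigma$ on a subset of $I$, put
$$e(A,B)=\prod_{i\in A,\,j\in B}(x_j-x_i)^{a_{ij}},\qquad e_S=e(S,S^c),\qquad e_\sigma=\prod_{i<_\sigma j}(x_j-x_i)^{a_{ij}} .$$
Then $e_S$ is the equivariant class of the subspace of $W$ on which $S$ is closed. For an order $\sigma$ on $I$, $e_\sigma$ is the class of $W_\sigma$. With $\sigma$ running over orders on $I$, define ideals
$$K=(e_S:\theta(S)>0),\qquad J=(e_\sigma:\text{all }\sigma),\qquad J'=(e_\sigma:\sigma\text{ not }\beta\text{-stable}).$$

**Lemma 6.1.** *We have $H^*(F)=H^*(Y)=R/K$. The image of $H^*_F(Y)\to H^*(Y)$ is $(J+K)/K$.*

The presentation $R/K$ is of a known type; compare [Fr].

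*Proof.* Let $\mathbb G_m$ act on $W$, commuting with $T$, with generic positive weights. It contracts $Z$ to $0$ and has finitely many fixed points on the smooth toric variety $Y$. Since $\pi$ is projective, every point of $Y$ has a limit at $0$, and $H^*(Y)=H^*(F)$. The points having a limit at $\infty$ are exactly those of $F$.

The two Białynicki-Birula decompositions [BB] therefore pave $Y$ and $F$ by affine spaces. So the Borel–Moore homology groups of $Y$ and $F$ are their Chow groups.

The complement of $W^{st}$ is the union of the linear subspaces on which some $S$ with $\theta(S)>0$ is closed. Excision for equivariant Chow groups [EG] gives $A^*(Y)=R/K$. Likewise, $A_*(F)$ is spanned by the images of the groups $A_*(F_\sigma)$, and $A_*(F_\sigma)$ is a quotient of $R\cdot[W_\sigma]$. Since $H^*_F(Y)$ is the Borel–Moore homology of $F$, the second assertion follows. ∎

The next lemma is the reason the answer does not depend on the genus. Its proof adapts the non-zero-divisor argument of Atiyah and Bott [AB].

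**Lemma 6.2.** $J\cap K=J'$.

*Proof.* If $S$ is an initial segment of $\sigma$, then $e_S$ divides $e_\sigma$. So $J'\subset J\cap K$.

For the converse, perturb $\theta$, keeping $\theta(I)=0$ and all signs, so that the positive values $\theta(S)$ are distinct. Fix $S$ with $c=\theta(S)>0$, and let $K_{>c}=(e_{S'}:\theta(S')>c)$. It suffices to prove
$$J\cap\big((e_S)+K_{>c}\big)\subset J'+K_{>c}.\tag{7}$$
Indeed, since $J'\subset J$, applying (7) for increasing $c$ removes the generators of $K$ one at a time.

Let $\mathfrak a$ be the ideal generated by

* the elements $e(A,S\setminus A)$ with $A\subset S$ and $\theta(A)>c$, and
* the elements $e(B,S^c\setminus B)$ with $B\subset S^c$ and $\theta(B)>0$.

Let $\mathfrak b$ be generated by the products $e_\rho e_\tau$, where $\rho$ is an order on $S$ and $\tau$ is an order on $S^c$. There are four inclusions.

1. $K_{>c}\subset\mathfrak a$. If $\theta(S')>c$, then $\theta(S'\cap S)>c$ or $\theta(S'\setminus S)>0$. The corresponding generator of $\mathfrak a$ divides $e_{S'}$.
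2. $e_S\mathfrak a\subset K_{>c}$. Indeed, $e_A$ divides $e_S\,e(A,S\setminus A)$, and $e_{S\cup B}$ divides $e_S\,e(B,S^c\setminus B)$.
3. $J\subset\mathfrak b$. This follows by restricting an order to $S$ and to $S^c$.
4. $e_S\mathfrak b\subset J'$. The product $e_Se_\rho e_\tau$ is $e_\sigma$ for an order $\sigma$ with initial segment $S$.

Let $R'\subset R$ be the subring generated by the differences of variables within $S$ and within $S^c$. Then $R=R'[t]$, where $t=x_j-x_i$ for some $i\in S$ and $j\notin S$. The ideal $\mathfrak a+\mathfrak b$ is generated by elements of $R'$, and $e_S$ is monic in $t$. So $e_S$ is not a zero divisor modulo $\mathfrak a+\mathfrak b$.

Now let $u=e_Su'+u''\in J$ with $u''\in K_{>c}$. By inclusions 1 and 3, $e_Su'\in\mathfrak a+\mathfrak b$, so $u'\in\mathfrak a+\mathfrak b$. By inclusions 2 and 4, $u\in J'+K_{>c}$. This proves (7). ∎

We now apply the decomposition theorem [BBD]: the proper direct image of the constant sheaf on a smooth variety is a direct sum of shifted intersection complexes of local systems.

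**Multiplicities.** Consider $R\pi_*\mathbb Q[\dim Y]$, where $\dim Y=\dim W-L+1$. A simple perverse sheaf with positive-dimensional support has its stalk at $0$ in negative degrees and its costalk in positive degrees. So the natural map from costalk to stalk vanishes for it. For the skyscraper sheaf at $0$, this map is an isomorphism.

The graded multiplicity of the skyscraper is therefore the image of $H^*_F(Y)\to H^*(F)$, shifted by $\dim Y$. (This is the description by intersection forms in [dCM].) By Lemmas 6.1 and 6.2, the image is $J/J'$.

For every order $\sigma$ on $I$,
$$e_\sigma=\pm f_\sigma\prod_{\{i,j\}}(x_i-x_j)^{\min(a_{ij},a_{ji})} .$$
Dividing by the common factor identifies $J/J'$ with $V_\xi$. By (4), the shifted degree of $e_\sigma$ is
$$2(\dim W-\dim W_\sigma)-\dim Y=L-1-D(\sigma),$$
as required.

**Supports.** By Proposition 3.1, near $x\in\Sigma_\xi$ all summands of $R\phi_{\beta*}\mathbb Q$ have supports of the form $W_0\times Z'$. So a support through $x$ contains a neighbourhood of $x$ in $\Sigma_\xi$. Taking $x$ general in a support shows that every support is some $\overline\Sigma_\xi$. By the previous step, the local systems attached to $\overline\Sigma_\xi$ have graded stalk $V_\xi$.

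**Monodromy.** Let $\mathcal G_a$ be the $a$-th graded line of the universal flag at $P_1$ on the stack $\mathfrak M$. Scalars act trivially on $\mathcal G_a\otimes\mathcal G_b^{-1}$, so this line bundle descends to $M^\beta$.

The fibre of $\mathfrak M\to M^\alpha$ over $x$ is the quotient by $T$ of the cone $\bigcup_\sigma W_\sigma$, which contracts equivariantly to the origin. On this fibre, $c_1(\mathcal G_a)$ is therefore determined by the character of $T$ at $E$. It equals $x_i$, where $E_i$ is the summand carrying the weight $\alpha_{1,a}$.

So all the classes $x_i-x_j$ on $F$ extend to $M^\beta$, and $H^*(M^\beta)\to H^*(F)$ is surjective by Lemma 6.1. The local systems $R^j\phi_{\beta*}\mathbb Q|_{\Sigma_\xi}$ are thus spanned by global sections. Hence they are constant, and so are their direct summands.

This proves the first formula of Theorem C. The second follows by taking cohomology and using (3). ∎

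**Example.** Let $g\ge1$, $n=1$ and $d=-4$. Take Hoffmann's rank nine counterexample
$$\alpha=\Big(\tfrac1{15},\tfrac2{15},\tfrac17,\tfrac27,\tfrac47,\tfrac7{12},\tfrac23,\tfrac34,\tfrac45\Big).$$
Its partitions are the coarsenings of the one with weight sets
$$\{\tfrac1{15},\tfrac2{15},\tfrac45\},\qquad\{\tfrac17,\tfrac27,\tfrac47\},\qquad\{\tfrac7{12},\tfrac23,\tfrac34\},$$
for which $\Delta_{12}=\Delta_{23}=\Delta_{31}=3$.

The partitions of length two have $\Delta=0$, so $V_\xi=0$. For the partition of length three, $V_\xi$ is the ideal generated by $(u+v)^3$ in $\mathbb Q[u,v]/(u^3,v^3)$. It has the basis $u^2v+uv^2$, $u^2v^2$, in degrees $-1$ and $1$. So $M^\alpha$ has no semismall resolution, and for every generic $\beta$ near $\alpha$,
$$IP(M^\alpha)=IP(M^\beta)-(y+y^{-1})\prod_{i=1}^3IP\big(M^\alpha(m_i)\big).$$
All four varieties on the right are smooth, with Betti numbers given by [Hl].
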